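\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ND}{N^{|\D|}_{(X,\varepsilon)}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral convergence of the Dirac operator: a short proof]
{A short proof of spectral convergence for the Dirac operator on typical hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
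In this article, we give a short proof of a theorem of Monk and Stan: on a typical hyperbolic
surface of large genus $g$ with $o(\sqrt g)$ cusps, and for every nontrivial spin structure, the
density of Dirac eigenvalues is close to the Plancherel density of the hyperbolic plane. We split
the eigenvalue counting measure into two positive measures, coming from the thick and thin parts of
the surface, and apply one elementary Tauberian lemma to each. No kernel has to be estimated and no
geodesics have to be counted. The argument also improves the rate of convergence from
$1/\sqrt{\log g}$ to $1/\log g$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}

This article concerns the distribution of Dirac eigenvalues on large hyperbolic surfaces. Let $X$ be
a complete oriented hyperbolic surface of genus $g$ with $k$ cusps, so that
$\area(X)=2\pi(2g-2+k)$. We write $\sys(X)$ for the length of its shortest closed geodesic. For
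$L>0$, the \emph{thin part} $X^-(L)$ is the set of points where the injectivity radius is less than
$L$, and the \emph{thick part} $X^+(L)$ is its complement.

Fix a sequence of non-negative integers $k(g)=o(\sqrt g)$. For $g\geq2$, let $\mathcal A_{g,k(g)}$
be the set of all surfaces of signature $(g,k(g))$ such that
\begin{equation}\label{e:good}
  \frac{\area\big(X^-(\frac16\log g)\big)}{\area(X)}\leq g^{-1/3}
  \qquad\text{and}\qquad
  \sys(X)\geq g^{-1/24}\sqrt{\log g}.
\end{equation}
These are the two properties required of the good surfaces in \cite{MS}. They are \emph{typical}: by
work of Monk \cite[Corollary 4.4]{MonkThesis} and Le Masson--Sahlsten \cite[Lemma A.1]{LS}, their
Weil--Petersson probability tends to one as $g\to+\infty$. Probability plays no further role in what
follows.

\subsection{Spectral convergence}

Let $\varepsilon$ be a spin structure on $X$ which is nontrivial along every cusp. The Dirac
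operator $\D$ then has discrete spectrum \cite{Bar}. We list its eigenvalues $(\xi_j)_j$ with
multiplicity and, with the normalisation of \cite{MS}, we set
\[
  \ND(a,b):=\tfrac14\,\#\{j : a\leq|\xi_j|\leq b\}.
\]
We shall prove the following.

\begin{theorem}\label{t:main}
There is a constant $C$, depending only on the sequence $(k(g))_{g\geq2}$, with the following
property. For all $g\geq2$, all $X\in\mathcal A_{g,k(g)}$, all nontrivial spin structures
$\varepsilon$ on $X$ and all $0\leq a\leq b$,
\[
  \left|\frac{\ND(a,b)}{\area(X)}-\frac1{4\pi}\int_a^b\lambda\coth(\pi\lambda)\dd\lambda\right|
  \leq C\,\frac{b+1}{\log g}.
\]
\end{theorem}

The main theorem of Monk and Stan \cite[Theorem 1]{MS} states that, under the same hypotheses, the
difference $R$ inside the absolute value satisfies
\[
  -C\frac{b+1}{\sqrt{\log g}}\leq R\leq
  C\frac{b+1}{\sqrt{\log g}}\left(1+\sqrt{\log\big(2+(b-a)\sqrt{\log g}\,\big)}\right).
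\]
Since $\log g\geq\log 2$, Theorem \ref{t:main} implies both of these inequalities.

\subsection{The method and earlier work}

The proof in \cite{MS}, which is the only one we know of, follows Monk's treatment of the Laplacian
\cite{Monk}; see also \cite{LS}. A Gaussian smoothing of $\one_{[a,b]}$ is inserted into Stan's
trace formula \cite{Stan}. The hyperbolic terms are bounded by inverting an Abel transform,
estimating the resulting kernel and counting lattice points. The smoothing is then removed using an
a priori bound, with separate arguments for the upper and lower estimates.

We work instead at times so short that \emph{no hyperbolic term appears at all}. On the thick part,
this allows times of order $\log g$. On the thin part, it only allows times up to the systole, but
the resulting loss is outweighed by the small area of that part. Each part contributes a positive
measure to the eigenvalue count, so a Tauberian argument can be applied to each of them at its own
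time scale.

The tools are classical. Combining finite propagation speed with a Fourier Tauberian theorem goes
back to Levitan and H\"ormander \cite{Hormander}, and our Lemma \ref{l:tauber} uses Safarov's form of
the argument \cite[Theorem 1.3]{Safarov}. For Euclidean domains, Safarov also splits the counting
function between the interior and a boundary layer, and controls the latter by subtraction
\cite[Section 3.2]{Safarov}. For the Laplacian on hyperbolic surfaces and manifolds,
Strohmaier--Uski \cite{SU} and Mroz--Strohmaier \cite{MrS} apply his theorem point by point. In
dimension two, the pointwise error at frequency $b$ is of order $(b+1)/r+1/r^2$ where the injectivity
radius $r$ is small, and this is not integrable in a cusp. We therefore integrate over the thin part
\emph{before} applying the Tauberian lemma, which preserves the cancellation due to the spin
structure. This use of two measures and two time scales is the contribution of the present article.

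Apart from basic elliptic theory, we quote three results: the discreteness of the spectrum, finite
propagation speed, and the Plancherel formula on the hyperbolic plane. We use no lemma from
\cite{MS} or \cite{Monk}, and we prove the one special case of the trace formula that we need.

\subsection{Applications}

Theorem \ref{t:main} sharpens the upper bound, the uniform Weyl law and the multiplicity bound of
\cite{MS}. Here and below, the constants implied by $\cO(\cdot)$ depend at most on the sequence
$(k(g))_{g\geq 2}$.

\begin{corollary}
In the setting of Theorem \ref{t:main},
\[
  \frac{\ND(a,b)}{\area(X)}=\cO\left((b+1)\Big(b-a+\frac1{\log g}\Big)\right),
  \qquad
  \frac{\ND(0,b)}{\area(X)}=\frac{b^2}{8\pi}+\cO\left(1+\frac b{\log g}\right).
\]
In particular, any eigenvalue $\lambda$ of $|\D|$ has multiplicity
$\cO\big(\area(X)(\lambda+1)/\log g\big)$.
\end{corollary}

Indeed, the function $\lambda\coth(\pi\lambda)-\lambda$ is bounded and integrable on $[0,+\infty)$,
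and the last claim is the case $a=b=\lambda$.

\section{Preliminaries}

\subsection{Spinors and the Dirac operator}\label{s:spin}

We follow the conventions of \cite[Section 2]{Stan}. Write $X=\Gamma\backslash\HH$, where
$\HH=\{x+iy : y>0\}$ has area element $\mathrm{d}z=y^{-2}\dd x\dd y$. A lift of the frame
$(y\partial_x,y\partial_y)$ identifies spinors on $\HH$ with $\CC^2$-valued functions, and the Dirac
operator becomes
\begin{equation}\label{e:D}
  \D_\HH=\begin{pmatrix}
    0&-y\partial_x+i(y\partial_y-\frac12)\\
    y\partial_x+i(y\partial_y-\frac12)&0
  \end{pmatrix}.
\end{equation}
A spin structure on $X$ lifts the action of $\Gamma$ to an action $\gamma\mapsto\gamma_*$ on the
spinor bundle, which is unitary and commutes with $\D_\HH$. Spinors on $X$ are the spinors $f$ on
$\HH$ such that $f(\gamma z)=\gamma_*f(z)$ for all $\gamma\in\Gamma$.

Given a cusp, we can conjugate $\Gamma$ so that its stabiliser is generated by $\tau:z\mapsto z+1$.
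This map preserves the frame, so $\tau_*=\pm1$. The spin structure is \emph{nontrivial} if
$\tau_*=-1$ at every cusp, which we assume from now on. By \cite[Theorem 1]{Bar}, there is then an
orthonormal basis $(\phi_j)_j$ of $L^2$-spinors on $X$ with $\D\phi_j=\xi_j\phi_j$.

\subsection{Test functions and their kernels}

For $T>0$, let $\cP_T$ be the set of \emph{non-negative} Schwartz functions $h$ on $\RR$ whose
Fourier transform $\hat h(t)=\int h(\lambda)e^{-it\lambda}\dd\lambda$ is supported in $[-T,T]$. For
$h\in\cP_T$, the operator $h(\D_\HH)$ has a smooth kernel $K(z,w)$, by elliptic regularity. We rely
on two standard facts.
\begin{itemize}
\item \emph{The Plancherel formula} \cite{CH} (the identity term of the trace formulae of
  \cite{BS,Stan}). For all $z\in\HH$,
  \begin{equation}\label{e:planch}
    \tr K(z,z)=\int_\RR h(\lambda)p(\lambda)\dd\lambda,
    \qquad\text{where } p(\lambda):=\frac{\lambda\coth(\pi\lambda)}{2\pi}\leq1+|\lambda|.
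  \end{equation}
  This is usually stated for even functions. The odd part of $h$ contributes to neither side, since
  an odd function of $\D_\HH$ is an off-diagonal matrix.
\item \emph{Finite propagation speed} \cite{Chernoff}. For any smooth spinor $f$ on $\HH$, the
  equation $\partial_tF=i\D_\HH F$, $F(0,\cdot)=f$, has a unique smooth solution. The value $F(t,z)$
  depends only on the restriction of $f$ to the closed ball of radius $|t|$ about $z$, and
  $F(t,\cdot)=e^{it\D_\HH}f$ if $f$ has compact support.
\end{itemize}
Since $h(\D_\HH)=\frac1{2\pi}\int_{-T}^T\hat h(t)e^{it\D_\HH}\dd t$, the second fact gives
\begin{equation}\label{e:support}
  K(z,w)=0\qquad\text{whenever } d(z,w)\geq T.
\end{equation}
After cutting $f$ off far from $z$, it also gives
$\int_\HH K(z,w)f(w)\dd w=\frac1{2\pi}\int\hat h(t)F(t,z)\dd t$ for every smooth $f$. If
$\D_\HH f=\lambda f$ with $\lambda\in\RR$, then $F=e^{it\lambda}f$, and hence
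\begin{equation}\label{e:eigen}
  \int_\HH K(z,w)f(w)\dd w=h(\lambda)f(z).
\end{equation}

For fixed $z$, the periodised kernel $w\mapsto\sum_{\gamma\in\Gamma}K(z,\gamma w)\gamma_*$ is smooth
and compactly supported on $X$. Its expansion in the basis $(\phi_j)_j$ therefore converges locally
uniformly, by elliptic regularity. By \eqref{e:eigen}, its coefficients are $h(\xi_j)\phi_j(z)$.
Setting $w=z$ and taking the trace, we obtain the usual pretrace identity
\begin{equation}\label{e:pretrace}
  \sum_jh(\xi_j)|\phi_j(z)|^2=\int_\RR hp\dd\lambda+\sum_{\gamma\neq1}q_\gamma(z),
  \qquad q_\gamma(z):=\tr\big(K(z,\gamma z)\gamma_*\big).
\end{equation}
Since $K$ is equivariant, $q_{\sigma^{-1}\gamma\sigma}(z)=q_\gamma(\sigma z)$ for $\sigma\in\Gamma$.
Since $h\geq0$, the left hand side of \eqref{e:pretrace} can be integrated term by term over any
measurable subset of $X$.

\section{Plan of the proof and a Tauberian lemma}

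\subsection{Plan of the proof}

Given $L>0$, we write the counting measure $\mu:=\sum_j\delta_{\xi_j}$ as the sum of the two positive
measures
\[
  \mu^\pm:=\sum_j\bigg(\int_{X^\pm(L)}|\phi_j(z)|^2\dd z\bigg)\,\delta_{\xi_j}.
\]
\begin{itemize}
\item In Section \ref{s:tauber}, we show that a positive measure is determined on intervals, up to a
  controlled error, by its integrals against $\cP_T$.
\item In Section \ref{s:trace}, we compute these integrals exactly, with $T=L$ for $\mu^+$ and
  $T\leq\min(L,\sys(X))$ for $\mu^-$.
\end{itemize}
The two steps are combined in Section \ref{s:end}.

\subsection{The Tauberian lemma}\label{s:tauber}

\begin{lemma}\label{l:tauber}
Let $T>0$ and $M\geq0$. Let $\nu$ be a positive measure on $\RR$ and $m$ a real continuous function
with $|m(\lambda)|\leq M(1+|\lambda|)$. Suppose that $\int h\dd\nu=\int hm\dd\lambda$ for all
$h\in\cP_T$. Then, for any interval $I=[\alpha,\beta]\subset[-b,b]$,
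\[
  \left|\nu(I)-\int_Im\dd\lambda\right|\leq C_0\,M\,(b+1)\left(\frac1T+\frac1{T^2}\right),
\]
where $C_0$ is a universal constant.
\end{lemma}

\begin{proof}
Fix once and for all an even function $\rho\in\cP_1$ of integral $1$, for instance the normalised
square of the Fourier transform of an even bump function supported in $[-\frac12,\frac12]$.
Following Safarov, we set
\[
  \theta(x):=\int_{|x|}^\infty\rho(u)\dd u,
  \qquad
  \psi(x):=\int_{|x|}^\infty u\rho(u)\dd u=\int_x^\infty u\rho(u)\dd u,
\]
the last equality holding because $u\rho(u)$ is odd. Then $\psi$ is an even Schwartz function with
$\psi'=-x\rho$, so $\psi\in\cP_1$. For $|x|\geq1$ we have $\theta(x)\leq\psi(x)$. For $|x|\leq1$ we
have $\psi(x)\geq\psi(1)>0$, because $\rho$ is analytic and not identically zero. Hence
$\theta\leq c\,\psi$ for some constant $c$.

The two functions
\[
  h(\lambda):=\int_{T(\lambda-\beta)}^{T(\lambda-\alpha)}\rho(u)\dd u,
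  \qquad
  E(\lambda):=c\,\psi(T(\lambda-\alpha))+c\,\psi(T(\lambda-\beta))
\]
belong to $\cP_T$, the first one being the convolution of $\one_I$ with $T\rho(T\,\cdot)$. Moreover,
\[
  |\one_I(\lambda)-h(\lambda)|\leq\theta(T(\lambda-\alpha))+\theta(T(\lambda-\beta))\leq E(\lambda).
\]
Indeed, on $I$ the first inequality is an equality, and outside $I$ the function $h$ is at most one of
the two tails. We now use the hypothesis for $h$, the positivity of $\nu$, and the hypothesis for $E$:
\[
  \left|\nu(I)-\int_Im\dd\lambda\right|
  =\left|\int(\one_I-h)(\mathrm{d}\nu-m\dd\lambda)\right|
  \leq\int E\dd\nu+\int E|m|\dd\lambda\leq2\int E|m|\dd\lambda.
\]
The right hand side is at most $\frac{4cM}{T}\int\psi(x)\big(1+b+\frac{|x|}T\big)\dd x$, which proves
the lemma.
\end{proof}

\section{Two exact trace identities}\label{s:trace}

Let us now compute the integrals of $\mu^+$ and $\mu^-$ against our test functions.

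\begin{lemma}\label{l:trace}
If $0<s\leq\min(L,\sys(X))$, then
\begin{align}
  \int h\dd\mu^+&=\int h\,\area(X^+(L))\,p\dd\lambda
  &&\text{for all }h\in\cP_L,\label{e:thick}\\
  \int h\dd\mu^-&=\int h\,\Big(\area(X^-(L))\,p-\frac{k\log2}\pi\Big)\dd\lambda
  &&\text{for all }h\in\cP_s.\label{e:thin}
\end{align}
\end{lemma}

\begin{proof}
Above the thick part, $d(z,\gamma z)\geq2L$ for all $\gamma\neq1$. By \eqref{e:support}, all the terms
$q_\gamma(z)$ in \eqref{e:pretrace} vanish there when $h\in\cP_L$. Integrating over $X^+(L)$ gives
\eqref{e:thick}.

Since $\cP_s\subset\cP_L$ and $\mu^-=\mu-\mu^+$, it remains to prove that, for $h\in\cP_s$,
\begin{equation}\label{e:whole}
  \int h\dd\mu=\area(X)\int hp\dd\lambda-\frac{k\log2}\pi\int h\dd\lambda.
\end{equation}
This is Stan's trace formula \cite[Theorem 13]{Stan} below the systole; we check it directly, by
Selberg's unfolding. We integrate \eqref{e:pretrace} over $X$. A hyperbolic element moves every point
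by at least $\sys(X)\geq s$, so it does not contribute. We must therefore show that the parabolic
elements attached to each cusp contribute $-\frac{\log2}\pi\int h\dd\lambda$.

Normalise the cusp as in Section \ref{s:spin}. Each of these elements can be written uniquely as
$\sigma^{-1}\tau^n\sigma$, with $n\neq0$ and $\sigma\in\langle\tau\rangle\backslash\Gamma$. The
operator \eqref{e:D}, and hence $K$, is invariant under horizontal translations and dilations. As
$\tau_*=-1$, it follows that
\[
  q_{\tau^n}(x+iy)=(-1)^n\kappa(n/y),
  \qquad\text{where }\kappa(u):=\tr K(i,i+u),\quad\kappa\in C_c^\infty(\RR).
\]
For $u>0$, the sums $\sum_{0<|n|\leq N}(-1)^n\kappa(nu)$ vanish for large $u$, uniformly in $N$.
Grouping consecutive terms shows that they are bounded by $\|\kappa'\|_{L^1}+2\|\kappa\|_\infty$. In
particular $\sum_{n\neq0}q_{\tau^n}$ is integrable on $\langle\tau\rangle\backslash\HH$. We may thus
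unfold the sum over $\sigma$, set $u=1/y$, and use dominated convergence. The contribution of the
cusp is
\begin{align*}
  \int_{\langle\tau\rangle\backslash\HH}\sum_{n\neq0}q_{\tau^n}(z)\dd z
  &=\int_0^\infty\sum_{n\neq0}(-1)^n\kappa(nu)\dd u\\
  &=\sum_{n\geq1}\frac{(-1)^n}n\int_\RR\kappa(u)\dd u
  =-\log2\int_\RR\kappa(u)\dd u.
\end{align*}

To evaluate the last integral, consider the orthonormal vectors $v_\pm=(1,\mp1)/\sqrt2$. By
\eqref{e:D}, the spinors $y^{1/2+i\lambda}v_\pm$ have eigenvalues $\pm\lambda$. We apply
\eqref{e:eigen} to each of them at $z=i$, in the coordinates $w=u+ie^t$, for which
$\mathrm{d}w=e^{-t}\dd u\dd t$. Pairing with $v_\pm$ and adding the two results, we get
\[
  \int_\RR e^{i\lambda t}\left(e^{-t/2}\int_\RR\tr K(i,u+ie^t)\dd u\right)\mathrm{d}t
  =h(\lambda)+h(-\lambda).
\]
Fourier inversion at $t=0$ yields $\int\kappa\dd u=\frac1\pi\int h\dd\lambda$, and \eqref{e:whole}
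follows.
\end{proof}

\section{Counting the eigenvalues}\label{s:end}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $0<s\leq\min(1,L,\sys(X))$, and let $I\subset[-b,b]$ be a closed interval. By Lemma
\ref{l:trace} and the bound $p\leq1+|\lambda|$, Lemma \ref{l:tauber} applies
\begin{itemize}
\item to $\mu^+$, with $T=L$ and $M=\area(X)$;
\item to $\mu^-$, with $T=s$ and $M=\area(X^-(L))+k$.
\end{itemize}
We add the two estimates. The cusp term $\frac{k\log2}\pi|I|$ is at most $kb$, so it can be moved
into the error, and we obtain
\begin{equation}\label{e:final}
  \left|\frac{\mu(I)}{\area(X)}-\int_Ip\dd\lambda\right|
  \leq C_1(b+1)\left(\frac1L+\frac1{L^2}+\frac{\area(X^-(L))+k}{s^2\area(X)}\right)
\end{equation}
for a universal constant $C_1$.

For $X\in\mathcal A_{g,k(g)}$, take $L=\frac16\log g$ and $s=\frac1{10}g^{-1/24}$. By \eqref{e:good},
the condition $s\leq\min(1,L,\sys(X))$ holds for every $g\geq2$. Moreover,
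$k(g)/\area(X)=\cO(g^{-1/2})$, so the last fraction in \eqref{e:final} is
\[
  \cO\big(g^{1/12}(g^{-1/3}+g^{-1/2})\big)=\cO(g^{-1/4}).
\]
The right hand side of \eqref{e:final} is therefore $\cO((b+1)/\log g)$.

Finally, $4\ND(a,b)$ equals $\mu([a,b])+\mu([-b,-a])$ if $a>0$, and $\mu([-b,b])$ if $a=0$. In both
cases the corresponding integrals of the even function $p$ add up to
$\frac1\pi\int_a^b\lambda\coth(\pi\lambda)\dd\lambda$. Dividing by $4$ completes the proof.
\end{proof}

\begin{remark}
In \cite{MS}, the counting function is also described by keeping every fourth term of the ordered
spectrum of $|\D|$. The two descriptions differ by less than $1$, and $1/\area(X)=\cO(1/g)$, so
Theorem \ref{t:main} holds for either of them.
\end{remark}

\end{document}
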